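\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thm*}{Theorem}

\DeclareMathOperator{\mf}{mf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}

\title{The optimal growth of $\cO$-Morita Frobenius numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

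\begin{document}
\maketitle

\begin{abstract}
For every sufficiently large prime $n$ we determine, to within two, the smallest defect of an $l$-block with $\cO$-Morita Frobenius number $n$. It is $4n$ if $(l^n-1)/(l-1)$ is prime and $3n$ otherwise. We also obtain an asymptotic formula for the logarithm of the largest $\cO$-Morita Frobenius number of a block of defect at most $d$. The results concern blocks of all finite groups and hold over a field as well.
\end{abstract}

\section{Introduction}

Fix a prime $l$ and an algebraically closed field $k$ of characteristic $l$. Let $\cO$ be a complete discrete valuation ring of characteristic zero with residue field $k$, to which the Frobenius automorphism of $k$ lifts. Examples are the ring of Witt vectors $W=W(k)$ and its cyclotomic extensions. If $b$ is a block of $\cO G$, for a finite group $G$, then applying the $m$th power of Frobenius to the coefficients of its block idempotent gives a block $b^{(l^m)}$. The following invariants go back to Kessar~\cite{Ke}.

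\begin{defi}
The \emph{$\cO$-Morita Frobenius number} $\mf_\cO(b)$ is the least $m\geq1$ for which $b$ and $b^{(l^m)}$ are Morita equivalent over $\cO$. The \emph{Morita Frobenius number} $\mf(b)$ is defined in the same way using their reductions to $k$.
\end{defi}

The integers $m$ giving an equivalence form a group, so
\begin{equation}\label{eq:div}
\mf(b)\mid\mf_\cO(b)\mid\mf_W(b).
\end{equation}
Donovan's conjecture is equivalent to bounding these numbers and the Cartan invariants in terms of the defect~\cite{Ke,EEL}. Recent preprints~\cite{OAI} give a proof of the conjecture. Their main theorems are finiteness statements with no rate of growth, and we do not use them.

Benson and Kessar~\cite{BK} found the first blocks with $\mf(b)>1$, while Farrell and Kessar~\cite{FK} showed that $\mf_\cO(b)\leq4$ for quasi-simple groups. Livesey~\cite{Li} proved that every positive integer $n$ is an $\cO$-Morita Frobenius number, and Eisele and Livesey~\cite{EL} did the same over $k$. In both papers the defect is at least exponential in $n$, and it is pointed out in~\cite{EL} that a logarithmic bound on Morita Frobenius numbers remained possible. We determine how large the defect has to be.

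Let $s(n)$ be the sum of the maximal prime power divisors of $n$. For a prime $n$ put
\[
w(n)=\begin{cases}4&\text{if $(l^n-1)/(l-1)$ is prime},\\3&\text{otherwise},\end{cases}
\]
and let $g(d)$ be the largest product of distinct primes $n_i$ with $\sum w(n_i)n_i\leq d$. We prove the following (Theorem~\ref{thm:main}).

\begin{thm*}
Let $l$ be a prime.
\begin{enumerate}
\item For every $n\geq1$ there is a block $b$ with one simple module and defect at most $4s(n)+22$ such that $\mf(b)=\mf_\cO(b)=n$.
\item Let $n$ be a sufficiently large prime. Every block $b$ of a finite group with $n\mid\mf_\cO(b)$ has defect at least $w(n)n$. There is a block of defect $w(n)n+2$ with $\mf(b)=\mf_\cO(b)=n$.
\item Let $\mu(d)$ be the largest value of $\mf_\cO(b)$, or of $\mf(b)$, over all blocks of finite groups with defect at most $d$. Then
\[
\log\mu(d)=\log g(d)+O(\sqrt d\log\log d).
\]
\end{enumerate}
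\end{thm*}

Asymptotically, $g(d)$ is attained by taking all primes with $w(n)n$ below a threshold. The prime number theorem therefore gives
\[
\left(\tfrac12+o(1)\right)\sqrt{d\log d}\leq\log\mu(d)\leq\left(\tfrac1{\sqrt3}+o(1)\right)\sqrt{d\log d}.
\]
If the primes with $w(n)=4$ have density $\rho$ among all primes, the constant is $\sqrt{(4-\rho)/12}$. One expects $\rho=0$, so that
\[
\log\mu(d)\sim\sqrt{\tfrac13\,d\log d}.
\]
We do not prove this last formula unconditionally. For $l=2$ it is not even known that infinitely many Mersenne numbers of prime exponent are composite. By part (3), what is left is purely a question of number theory. For general composite $n$ we do not determine the smallest defect.

Our examples use the twisting by Heisenberg groups found in~\cite{BK,Li,EL}. The upper bounds on $\mf_\cO$ depend on the classification of finite simple groups. As in~\cite{FK}, they rest on the equivalences of Bonnaf\'e, Dat and Rouquier~\cite{BR,BDR}. We make these equivariant by restriction of scalars, an idea of Digne used for this purpose by Ruhstorfer~\cite{Ru}. Equivariance under Sylow subgroups also plays a central part in~\cite{OAI}.

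Throughout, implied constants may depend on $l$. We write $e_b$ for the idempotent of a block $b$, and say that $b$ is defined over a finite field $\F$ if $e_b$ has coefficients in $W(\F)$. We identify $k^\times$ with its Teichm\"uller lift and put $H^2(G)=H^2(G,k^\times)$. For a prime $q\neq l$, the order of $l$ modulo $q$ is $o(q)$, and $q^{a(q)}$ is the $q$-part of $l^{o(q)}-1$.

In \S\ref{sec:morita} we replace an arbitrary block by one of restricted shape. \S\ref{sec:schur} collects facts about Schur multipliers, \S\ref{sec:def} constructs the examples, and \S\ref{sec:main} proves that they are optimal.

\section{Morita equivalences between blocks}\label{sec:morita}

We work over $W$. Isomorphisms of lattices descend from larger coefficient rings by the Noether--Deuring theorem. Direct summands descend to $W$, as $k$ is algebraically closed.

Let $N\lhd G$ and let $b$ be a $G$-stable block of $WN$. Dade's group $G[b]$ consists of the elements of $G$ acting as inner automorphisms of $b$.

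\begin{lem}\label{lem:dade}
Let $(D,e)$ be a maximal $b$-Brauer pair with canonical character $\theta$, and let $g\in G$ be a $q$-element, for a prime $q\neq l$.
\begin{enumerate}
\item $G[b]\leq NC_G(D)$.
\item If $g$ centralises $D$ and fixes $e$, and $\Q(\theta)$ contains no primitive $q$th root of unity, then $g\in G[b]$.
\item If $D$ has $r$ generators and $a$ is the exponent of a Sylow $q$-subgroup of $\GL_r(l)$, then $g^{a^2}\in G[b]$.
\item If $G[b]/N$ is solvable and $K/N=O_{l'}(G[b]/N)$, then every block idempotent of $WG$ covering $b$ lies in $WK$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) and the following criterion are~\cite[Corollary 12.6]{Da}; see also~\cite[Theorem 3.13]{Mu}. Let $h\in C_G(D)$ fix $e$. For $x\in N_N(D,e)$, extend $\theta$ to $\langle DC_N(D),x\rangle$. Then $h$ multiplies the extension by a linear character, whose value at $x$ we call $\lambda_h(x)$. This defines a linear character $\lambda_h$ of the inertial quotient, multiplicative in $h$, and $h\in G[b]$ if $\lambda_h=1$.

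A Galois automorphism fixing $\theta$ permutes its extensions and so fixes $\lambda_h$. This gives (2). In (3), the Frattini argument lets us assume that $g$ stabilises $(D,e)$. Then $g^a$ centralises $D$, and $(\lambda_{g^a})^a=1$ because the inertial quotient embeds in $\GL_r(l)$.

For (4), the centraliser of $N$ in $WGe_b$ is graded by $G/N$. Its homogeneous non-units generate an ideal inside the radical, and the quotient is a twisted group algebra of $G[b]/N$ over $k$. By Fong's theorem the central idempotents of the quotient are supported on $K/N$. They lift to central idempotents of $WKe_b$, and commuting idempotents with the same image are equal.
\end{proof}

All but finitely many simple groups of Lie type have a unique characteristic $p$ and a universal cover $S=\bH^F$, with $\bH$ simple and simply connected. We say that a quasi-simple quotient of such an $S$ has \emph{defining characteristic} if $p=l$, and \emph{cross characteristic} otherwise. In cross characteristic each block of $S$ lies in the sum of blocks $WSe_s$ attached to a semisimple $l'$-element $s$ of the dual group, and contains a character in the Lusztig series of $s$~\cite[Theorem 9.12]{CE}. Call the block, and any block of a quotient that it dominates, \emph{terminal} if
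\[
s=1\text{ in type }A,\qquad s^{16}=1\text{ in types }B,C,D\text{ except }D_4,
\]
and $s^{1440}=1$ in the remaining types.

\begin{lem}\label{lem:terminal}
There are constants $m_0\geq3$ and $c\geq l^{m_0}$ such that every terminal block $b$ of $S$ is defined over $\F_{l^{m_0}}$ and, for every prime $q>c$, every $q$-element of $\Aut(S)$ acts as an inner automorphism of $b$.
\end{lem}

\begin{proof}
In rank at most eight the number of terminal blocks is bounded. The $l$-subgroups of $S$ are monomial of bounded degree, so they have boundedly many generators. Both claims follow, the second by Lemma~\ref{lem:dade}(3). Now let $\bH$ be classical of larger rank.

We begin with an observation. Let $\bC$ be connected reductive with classical simple factors, and let $\chi$ be a character of $\bC^F$ in the series of a $2$-element $t$. Assume $t=1$ or $|Z(\bC)/Z^\circ(\bC)|\leq4$. Embed $\bC$ in the group $\tilde\bC=(\bC\times\bT)/Z(\bC)$ with connected centre, where $\bT$ is a maximally split torus. Choose $\tilde\chi$ above $\chi$ in the series of a $2$-element. Its restriction has at most four constituents, and it is determined by its multiplicities in Deligne--Lusztig characters~\cite[Theorem 15.8]{CE}. A Galois automorphism fixing the roots of unity of the same order as $t$ multiplies the Deligne--Lusztig characters of the series by a common linear character of $\tilde\bC^F/\bC^F$. Hence $\chi$ has at most four conjugates under such automorphisms. Taking $\bC=\bH$ proves the first claim.

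Suppose also that $F=F_0^{q^a}$, for a Frobenius endomorphism $F_0$ whose twist on the root datum has order prime to $q$, and take $\bT$ maximally split for $F_0$. Then $F_0$ permutes the classes of pairs (torus, character of $2$-power order) with order prime to $q$. Since $F$ fixes these classes, so does $F_0$. Thus $F_0$ fixes $\tilde\chi$, and hence $\chi$.

The automorphisms acting innerly on all terminal blocks form a normal subgroup of $\Aut(S)$. So it suffices to treat diagonal $l'$-automorphisms in type $A$, and field automorphisms $F_0$ with $F=F_0^{q^a}$.

For the former, let $e$ be the sum of the unipotent block idempotents of the general linear or unitary group $\tilde S$. Its twists $\lambda e$ by the linear $l'$-characters of $\tilde S/S$ are orthogonal. For an $l'$-element $x\in\tilde S$, the sum $\sum_\lambda\lambda(x)^{-1}\lambda e$ is a central unit of $W\tilde S\sum_\lambda\lambda e$. It is supported on $xS$, because $e$ is supported on $l'$-elements. Hence $x$ acts innerly on $b$.

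For $F_0$, the order formula and $q\nmid l(l-1)$ show that $\bH^{F_0}$ contains a Sylow $l$-subgroup of $S$. So it contains a defect group $D$. If $l=2$, then $s=1$ and $b$ is principal~\cite[Theorem 21.14]{CE}, and Lemma~\ref{lem:dade}(2) applies.

Let $l$ be odd and $\bC=C^\circ_\bH(D)$, which has $l$-power index in $C_\bH(D)$. Decompose the natural module into $D$-isotypic components. In type $A$ all simple factors of $\bC$ have type $A$. In the other types $\bC$ is a cover, of degree at most two, of a product of general linear groups and one connected classical group. In both cases $F_0$ permutes the components through a Galois automorphism of the $l$-power roots of unity, so its twist on $\bC$ has order prime to $q$.

Let $(D,e)$ be a maximal $b$-Brauer pair. By the compatibility of series with the Brauer homomorphism~\cite[Theorem 4.14]{BDR}, $e$ covers a block of $\bC^F$ whose label has order dividing that of $s$. No other block of $C_S(D)$ covers that block. By the observation, $F_0$ fixes $e$, and hence $b$, and the canonical character has at most four conjugates over the sixteenth cyclotomic field. Lemma~\ref{lem:dade}(2) finishes the proof.
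\end{proof}

The quasi-simple groups of neither defining nor cross characteristic are covers of alternating groups, whose characters have at most quadratic fields of values, and finitely many others. Enlarge $m_0$ and $c$ so that their blocks are defined over $\F_{l^{m_0}}$ and their centres and outer automorphism groups have order at most $c$. We call an integer or a finite group \emph{smooth} if all its prime divisors are at most $c$, and \emph{rough} if none is.

\begin{prop}\label{prop:jordan}
Let $N$ be the product of the $G$-conjugates of a cross characteristic component of $G$, and put $Z=O_{l'}(Z(G))$. Suppose that a block $B$ of $WG$ covers a $G$-stable block $b$ of $N$ and a non-terminal block of the component. Then $B$ is Morita equivalent to a block of a group $\tilde H$ with $|\tilde H:O_{l'}(Z(\tilde H))|<|G:Z|$.
\end{prop}

\begin{proof}
We first make all automorphisms algebraic. The universal cover of the component is $S=\bH^{F_0^f\gamma}$, where $F_0$ is the Frobenius map over the prime field or an exceptional isogeny, and $\gamma$ is a graph automorphism. On $\bH^f$ put
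\[
\rho(x_1,\dots,x_f)=(\gamma x_f,x_1,\dots,x_{f-1}),\qquad F=F_0\rho.
\]
The fixed points of $F$ form a copy of $S$, on which $F_0$ acts as $\rho^{-1}$. So $\Aut(S)$ acts on $\bH^f$ by algebraic automorphisms commuting with $F$. Taking a direct power gives a group $\bG$, acted on in this way by $G$, such that $N$ is a central quotient of $\bG^F$.

Let $(\bT,\theta)$ correspond to the label $s$ of $b$, and view $\theta$ as a character of the coroot lattice $Y(\bT)$. We define an $F$-stable Levi subgroup $\bL\geq\bT$.

In type $A$ its coroots are those killed by $\theta$, so $\bL^*=C^\circ(s)$. It is proper since $s\neq1$.

In the other types $\bL$ is the centraliser of the subspace $V_\theta\subseteq\Q Y(\bT)$ fixed by all automorphisms of the root system that fix $\theta$. Then $\bL^*\geq C(s)$. To see that $\bL$ is proper, suppose $V_\theta=0$. The same then holds for each simple factor. On such a factor lift $\theta$ to a rational weight $\nu$. This is the only fixed point of its stabiliser in the group generated by the weight lattice and the automorphisms of the root system. So $\nu$ is the average of an orbit of vertices of the facet containing it. The orbit has length dividing $24$, and the vertices have denominators dividing $60$. In types $B,C,D$ other than $D_4$ these numbers can be replaced by $8$ and $2$. This makes the block terminal, a contradiction.

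In both cases $\bL^*$ depends only on $s$. So the stabiliser $H$ in $G$ of $\bL$ and $e_s^{\bL^F}$ satisfies $G=NH$. It is a proper subgroup containing $Z$. Let $L$ be the image of $\bL^F$ in $N$ and put $H_0=H\cap N$. Outside type $A$ we have $H_0=L$. In type $A$, before passing to the central quotient, $H_0$ is a direct product of extensions of Levi subgroups by cyclic $l'$-groups.

We claim that if $L\leq P\leq H$ and $P/L$ is an $l$-group, then $P$ stabilises a parabolic subgroup with Levi complement $\bL$. Outside type $A$, every element of $H$ fixes $\theta$ after adjustment by an element of $\bL$. So it fixes $V_\theta$ pointwise, and a generic cocharacter in $V_\theta$ will do. In type $A$, $\theta$ is a $P$-invariant $l'$-character of $Y(\bL/[\bL,\bL])$, non-trivial on every coroot outside $\bL$. The $P/L$-sum of such a coroot is therefore non-zero in this lattice. Some $P$-invariant linear form is then non-zero on all these coroots, and it defines the parabolic subgroup.

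Let $M$ be the middle cohomology of the Deligne--Lusztig variety of $\bL$, cut by $e_s^{\bL^F}$, descended to $N$ and cut by $e_b$. We use two results from~\cite[Theorem B$'$]{BR} and~\cite[Theorems 1.1, 1.3]{BDR}. First, $M$ is independent of the parabolic subgroup. Second, its right $L$-action extends to $H_0$ and gives a Morita equivalence between $b$ and a block $b_0$ of $H_0$. In type $A$ we apply the second result to each component, where the relevant quotient is cyclic. By the first, $M$ is stable under the diagonal action of $H$. By the claim, each $P$ as above acts on $M$ diagonally.

The algebra $C=\End_{N\times L}(M)=C_{b_0}(L)$ is commutative, because irreducible characters of $H_0$ have multiplicity-free restrictions to $L$. Since $C^{H_0}=Z(b_0)$ is local, $H_0$ is transitive on the primitive idempotents of $C$. Choose one, $\varepsilon$, with stabiliser $H_\varepsilon$ in $H$. Then $G=NH_\varepsilon$ and $M\varepsilon$ is a progenerator for $b$. Hence
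\[
\mathcal E=\End_{WG}(WG\otimes_{WN}M\varepsilon)^{\rm op}
\]
is Morita equivalent to $WGe_b$. It is graded by $G/N$, with $\mathcal E_1=\varepsilon b_0\varepsilon$.

Consider the pairs $(h,u)$, where $h\in H_\varepsilon$ and $u$ is a unit of degree $hN$ acting on $L\varepsilon$ as $h$ does. They form an extension $\mathcal U$ of $H_\varepsilon$ by $(C\varepsilon)^\times=k^\times\times(1+J)$, where $J=J(C\varepsilon)$. The group $1+J$ is abelian and uniquely divisible by integers prime to $l$. The extension $\mathcal U/k^\times L$ of $H_\varepsilon/L$ by $1+J$ splits over a Sylow $l$-subgroup, by the action on $M$, and so it splits. We obtain a central extension of $H_\varepsilon$ by $k^\times$ inside $\mathcal U$. As $(H_\varepsilon\cap N)Z/L$ is an $l'$-group, after conjugating we may assume that it contains the natural copy of $(H_\varepsilon\cap N)Z$. Choose a finite subgroup $\tilde H$ of it that maps onto $H_\varepsilon$. The preimage of $Z$ is a central $l'$-subgroup of $\tilde H$.

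The map $W\tilde H\to\mathcal E$ is onto, as $\mathcal E_1$ is spanned by $(H_\varepsilon\cap N)\varepsilon$. Moreover $\mathcal E$ is induced from $\mathcal E_1$, a summand of $WH_0$, so it is a projective left $W\tilde H$-module. A quotient algebra of a symmetric algebra that is projective as a left module is a direct factor. So $B$ is Morita equivalent to a block of $\tilde H$.
\end{proof}

\begin{prop}\label{prop:reduced}
Every block is Morita equivalent over $W$ to a block $b$ of a group $G$ with the following properties.
\begin{enumerate}
\item $Z=O_{l'}(G)$ is central, $b$ lies over a faithful character $\zeta$ of $Z$, and every block of a normal subgroup covered by $b$ is $G$-stable.
\item The blocks of the components covered by $b$ have non-central defect groups, and are terminal in cross characteristic.
\item For each cross characteristic component $L$, the group of outer automorphisms induced by $N_G(L)$ is smooth.
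\item If $Z_\circ$ is the rough part of $Z$, the class in $H^2(G/Z_\circ)$ given by $\zeta$ has order $|Z_\circ|$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $G$ with $|G:O_{l'}(Z(G))|$ minimal, and factor out the kernel of the central $l'$-character. The Fong--Reynolds reductions, the K\"ulshammer--Puig theorem~\cite{KP} and Proposition~\ref{prop:jordan} give (1) and (2) for every such choice.

Let $N$ be the product of the cross characteristic components, $\hat N=\prod S_i$ its universal cover, and $b_N$ the covered block. By (1) and (2), $Z(N)$ is smooth. Each $\Out(S_i)$ has a normal rough Hall subgroup of smooth index. Let $\Phi$ be the product of these subgroups. It centralises the smooth part of $Z(\hat N)$, so its preimage in $\Aut(\hat N)$ acts on $N$. By Lemma~\ref{lem:terminal} this preimage acts innerly on the $W(\F_{l^{m_0}})$-form $b_0$ of $b_N$.

The pairs consisting of such an automorphism and a unit of $b_0$ inducing it form a group containing $N$. Modulo $N$ it is a central extension of $\Phi$ by $Z(b_0)^\times/Z(N)$, which is the product of a finite smooth group and a pro-$l$ group. So it splits uniquely. This gives a group $\mathcal N$, acted on by $G$, with $\mathcal N/N=\Phi$. Put $G^+=(\mathcal N\rtimes G)/\{(x^{-1},x):x\in N\}$. It maps to the units of $WGe_{b_N}$.

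Now $\Phi$ has a complement in $\Out(\hat N)$ that is a product of wreath products of smooth groups by symmetric groups. Let $G'$ be its preimage in $G^+$. Then $G'\mathcal N=G^+$ and $G'\cap\mathcal N=N$, so the graded homomorphism $WG'e_{b_N}\to WGe_{b_N}$ is an isomorphism. Also $|G'|=|G|$ and $Z\leq Z(G')$, so $G'$ is again minimal. It has the same components as $G$, because $C_{G'}(N)/C_G(N)$ is solvable. So $G'$ satisfies (3).

Finally, replace the central extension of $G/Z_\circ$ by one that realises the same class and has kernel of the same order as the class. This gives (4) and preserves minimality and (3).
\end{proof}

\section{Schur multipliers of linear groups}\label{sec:schur}

The first part of the next lemma is a form of a result of Sambonet~\cite{Sa}.

\begin{lem}\label{lem:exp}
If $S$ has a normal series with abelian factors of exponents $a_1,\dots,a_r$, then $\exp H^2(S)$ divides $2^ra_1\cdots a_r$. In particular, let $d\geq2$ and $q\neq l$, and let the $q$-group $S$ be an extension of a subgroup of $\GL_d(l)$ by a normal subgroup of bounded derived length and exponent $d^{O(1)}$. Then $\exp H^2(S)\leq q^{a(q)}d^{O(1)}$.
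\end{lem}

\begin{proof}
Call $m$ good for $S$ if, in every central extension $\tilde S$ of $S$, the map $x\mapsto x^m$ is a homomorphism into the kernel. Such an $m$ kills $[\tilde S,\tilde S]$ and so kills the Schur multiplier. For an abelian group, twice the exponent is good. Suppose $a$ is good for $N\lhd S$ and $a'$ is good for $S/N$. The $a$th power map $\nu$ on the preimage of $N$ is an $\tilde S$-invariant homomorphism, so $\tilde S/\ker\nu$ is a central extension of $S/N$. Composing its $a'$th power map with $\nu$ shows that $aa'$ is good for $S$.

A $q$-subgroup of $\GL_d(l)$ is monomial over $k$ and has exponent at most $q^{a(q)}d^{O(1)}$. A $q$-subgroup of $\Sym(d)$ has a normal series with at most $\log_qd$ elementary abelian factors. The second claim follows.
\end{proof}

Call a prime $q$ \emph{bad} for $Y$ if some composition factor of $Y$ has order $q$ or has Schur multiplier of order divisible by $q$. For $q\geq5$ the second case occurs only for ${\rm PSL}^\epsilon_j(r)$ with $q\mid(j,r-\epsilon)$, and these groups have non-abelian Sylow $q$-subgroups~\cite[\S6.1]{GLS}. A prime that is bad for a subdirect product is bad for one of the factors. If $q$ is not bad for $M\lhd Y$, the Lyndon--Hochschild--Serre spectral sequence gives $H^2(Y)_q=H^2(Y/M)_q$.

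\begin{lem}\label{lem:split}
Let $A$ be an abelian normal $q$-subgroup of $Y$ that is centralised by a Sylow $q$-subgroup, and suppose $q$ is not bad for $Y/A$. Then there is $M\lhd Y$, for which $q$ is not bad, such that $A$ maps isomorphically onto a Sylow $q$-subgroup of $Y/M$. In particular restriction $H^2(Y)_q\to H^2(A)$ is injective.
\end{lem}

\begin{proof}
The group $C=C_Y(A)$ has index prime to $q$, and $H^2(C/A,A)=0$. Hence $C=A\times M$ with $M=O^q(C)$.
\end{proof}

\begin{lem}\label{lem:linear}
A finite irreducible group $Y\leq\GL_m(k)$ has an abelian normal $l'$-subgroup $A$ such that at most $17$ primes $q>5\sqrt m$ are bad for $Y/A$, and each of them is at most $m+1$. If $q>5\sqrt m$ and $Y$ has abelian Sylow $q$-subgroups, then $Y/A$ has at most $m/(q-1)$ composition factors of order $q$.
\end{lem}

\begin{proof}
Write $Y\leq Y_1\wr T$, where $Y_1$ is the primitive group induced on a block of dimension $m_1$ and $T$ is the transitive group induced on the $r=m/m_1$ blocks. Let $A$ consist of the elements acting as scalars on every block. The composition factors of $Y/A$ are those of $T$ together with some from at most $r$ copies of $Y_1/Z(Y_1)$.

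By Clifford theory, $F^*(Y_1)$ is a central product of $Z(Y_1)$, groups of extraspecial type with central quotients of orders $p_i^{2j_i}$, and components $L_i$. The product of the $p_i^{j_i}$ and the degrees of the $L_i$ is at most $m_1$. The quotient $Y_1/F^*(Y_1)$ embeds in $\prod\Sp_{2j_i}(p_i)\times\Out(\prod L_i)$.

Pyber proved that the orders of the abelian composition factors of a primitive permutation group of degree $t$ have product at most $t^4$ (see~\cite[\S6]{GMP}). Apply this to the primitive components of $T$, and to the affine groups on the composition factors of the spaces $\F_{p_i}^{2j_i}$. The distinct primes that arise from $T$, the $p_i$ and the symplectic groups have product at most $m^8$. So at most $16$ of them exceed $\sqrt m$.

Let $q>5\sqrt m$. A Sylow $q$-subgroup of $T$ is elementary abelian of rank at most $r/q$. One of $\prod\Sp_{2j_i}(p_i)$ has order at most $q$, and is trivial unless $q\leq m_1+1$. There are fewer than $q$ components. No field automorphism of order $q$ can stabilise the representation of a component. Indeed the degree would then be at least $(2^q-1)/2>m$, by Steinberg's tensor product theorem in characteristic $l$ and by~\cite{LS} otherwise. So the components and their outer automorphisms contribute $q$ only if one of them has type ${\rm PSL}^\epsilon_j(r')$ with $q\mid(j,r'-\epsilon)$. As its degree is at least $j$, this happens for at most one prime $q$, and $q\leq m$.

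If the Sylow $q$-subgroups are abelian, this last case is excluded, and so is $q=p_i$. There are then at most $r/q$ factors of order $q$ from $T$, and at most $r$ from the symplectic groups. The former need $r\geq q$ and the latter $m_1\geq q-1$, so they cannot both occur.
\end{proof}

\section{Definition of $B_n$ and $B'_n$}\label{sec:def}

For a finite field $\F$ of characteristic $l$ and $0\neq z\in\F^2$, let $H(\F,z)$ be the set $\F\times\F\times\F_l^2$ with product
\[
(x,x',u)(y,y',v)=(x+y,\ x'+y',\ u+v+\Tr_{\F/\F_l}(xy'z)).
\]
An element $\eta\in\F^\times$ acts by $(x,x',u)\mapsto(\eta x,\eta^{-1}x',u)$. Central products of these groups are taken over $\F_l^2$. Let $E_r=\langle g,h\rangle$ be the Heisenberg group of order $r^3$, in which $g$, $h$ and the central element $[g,h]$ have order $r$.

\begin{defi}
Let $n>1$. For each maximal prime power divisor $m$ of $n$, put $\F(m)=\F_{l^m}$ and $r_m=l^m-1$, except that $\F(m)=\F_{16}$ and $r_m=5$ when $l=m=2$. Choose a generator $\gamma_m$ of the field $\F(m)$. Let $D$ be the central product of two copies of $H(\F(m),(1,\gamma_m))$ for each $m$, together with one, two and three copies of $H(\F_l,z)$ for $z=(1,0)$, $(0,1)$ and $(1,1)$ respectively. Omit these last six factors if $n$ is a prime greater than $l+1$.

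The generators $g,h$ of $E_{r_m}$ act on the first and second copy for $m$ respectively, through an element $\eta_m\in\F(m)$ of order $r_m$. All other actions are trivial. We let $B_n$ be a block of $D\rtimes\prod E_{r_m}$ lying over a character that is faithful on each $Z(E_{r_m})$.
\end{defi}

\begin{defi}
Let $n>l+1$ be a prime such that $(l^n-1)/(l-1)$ has two prime divisors $r<r'$. Both are $1$ modulo $2n$, so we can choose $u\in\F_{r'}^\times$ outside $\pm\langle l\rangle$. Put $\F=\F_{l^n}$ and $D=H(\F,(1,\gamma))\times\F$, where $\gamma\notin\F_l$. The generators $g,h$ of $E_r$ act on the first and second factor respectively, through an element $\eta$ of order $r$. An element $t$ of the subgroup $C_{r'}\leq\F^\times$ acts through $t$ on the first factor and $t^u$ on the second. We let $B'_n$ be a block of $D\rtimes(E_r\times C_{r'})$ lying over a faithful character of $Z(E_r)$.
\end{defi}

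In both cases $D$ is normal with centraliser $Z(D)\times\prod Z(E_r)$. So the central character determines the block, and $D$ is its defect group. Thus $B_n$ has defect at most $4s(n)+22$, and defect $4n+2$ for primes $n>l+1$. The defect of $B'_n$ is $3n+2$.

Over $k$, the groups $E_r$ span a full matrix subalgebra of the block. Its centraliser is a local algebra $\Lambda$ for $B_n$, and $\Lambda\rtimes C_{r'}$ with $\Lambda$ local for $B'_n$. These are the basic algebras. We describe the graded algebra $\gr\Lambda$ of the radical filtration up to degree two.

Each factor $H(\F,z)$ contributes \emph{pairs} of generators $x_i,x'_i$, for $i\in\mathbb Z/[\F:\F_l]$, on which $\eta$ acts by $\eta^{\pm l^i}$. The \emph{point} of the pair is the $i$th Frobenius conjugate $z_i$ of $z$, viewed in $\mathbb P^1(k)$. We write $y_j,y'_j$ for the generators moved by $h$; for $B'_n$ there are only the $y_j$.

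\begin{lem}\label{lem:rel}
The quadratic relations of $\gr\Lambda$ are spanned by the following.
\begin{enumerate}
\item The squares of the generators, if $l=2$.
\item The sums $\sum t_i(x_ix'_i-x'_ix_i)$ over all pairs, where $\sum t_iz_i=0$.
\item A relation $vv'=\omega_{v,v'}v'v$ for any two generators not forming a pair.
\end{enumerate}
Here $\omega_{v,v'}=1$ unless $v$ and $v'$ are moved by the two generators of the same $E_r$. In that case $\omega_{x_i,y_j}=\omega^{l^{i+j}}$ for a primitive $r$th root of unity $\omega$, and priming either generator inverts the scalar. Passing to the $l^a$-twist of the block replaces $\omega$ by $\omega^{l^{-a}}$ and changes nothing else.
\end{lem}

\begin{proof}
By the Jennings--Quillen theorem~\cite{Qu}, $\gr kD$ has these relations with all scalars equal to $1$. The algebra $\Lambda$ is spanned by eigenvectors in $kD$, each multiplied by the element of $\prod E_r$ that makes it commute with $\prod E_r$. If $ghg^{-1}h^{-1}$ acts as $\eta^\kappa$ in the block, the generators become $x_ih^{-l^i/\kappa}$ and $y_jg^{l^j/\kappa}$, with opposite exponents for the primed ones. Multiplying out gives the relations with $\omega=\eta^{-1/\kappa}$. Twisting the block replaces $\kappa$ by $l^a\kappa$.
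\end{proof}

\begin{prop}\label{prop:examples}
If $B$ is $B_n$ or $B'_n$, then $\mf(B)=\mf_W(B)=n$. If $n_0,n_1,\dots,n_t$ are pairwise coprime, then $B_{n_0}\otimes B'_{n_1}\otimes\dots\otimes B'_{n_t}$ has Morita Frobenius number $n_0\cdots n_t$.
\end{prop}

\begin{proof}
We have $B^{(l^n)}=B$, except that for $l=m=2$ the central character of $E_5$ is inverted. In that case an isomorphism is given by inverting $g$ and applying $(x,x',u)\mapsto(x',x,u+\Tr(xx'z))$ to the factor on which $g$ acts. So $\mf_W(B)\mid n$. Now suppose that the graded basic algebras of $B$ and $B^{(l^a)}$ are isomorphic. We show that $n\mid a$.

We need one remark. Let $n>l+1$ be prime, and let $\sigma\in\PGL_2(k)$ send the $n$ conjugates $z_i$ to $z_{i+j}$. Then $\sigma$ agrees with its Frobenius conjugate on at least three points, so $\sigma\in\PGL_2(l)$. Also $\sigma^n=1$. Hence $\sigma=1$ and $j=0$.

Let $B=B_n$. The torus that scales each pair by $(t,t^{-1})$ preserves the relations and has distinct weights on the generators. So any maximal torus of the stabiliser of the relations that contains it is diagonal, with the generators as its weight vectors. By conjugacy of maximal tori we may assume that the isomorphism of relation spaces permutes the generators up to scalars. It then preserves pairs and the scalars $\omega_{v,v'}$. By Lemma~\ref{lem:rel}(2) it moves the points by some $\sigma\in\PGL_2(k)$.

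The two pairs at a point $z_i$ not defined over $\F_l$ have commutation scalars $\omega^{\pm l^{2i}}\neq1$. If the six extra factors are present, the three rational points are therefore distinguished from each other and from the rest, so $\sigma=1$. If they are absent and $\sigma(z_i)=z_{i'}$, the scalars give $2i\equiv2i'-a\pmod n$. So $i'-i$ is constant, and $\sigma=1$ by the remark. In both cases $l^a\equiv\pm1\pmod{r_m}$ for all $m$. By the choice of $r_m$ this forces $m\mid a$.

Let $B=B'_n$. Its quiver is the Cayley graph of $\F_{r'}$ for the set $\pm\langle l\rangle\cup u\langle l\rangle$ of $3n$ distinct elements. It is not complete, so by Burnside's theorem on groups of prime degree its automorphisms are affine. The multiplier preserves $u\langle l\rangle$ and so equals some $l^j$. The isomorphism thus adds $j$ to all indices and rescales each arrow. The relations (2) at one vertex give $\sigma$ as in the remark, so $j=0$. Now compare the relations between $x_0y_0$ and $y_0x_0$ at each vertex, and multiply over the $r'$ vertices. The rescalings cancel, leaving $\omega^{r'}=\omega^{r'l^{-a}}$. Hence $l^a\equiv1\pmod r$ and $n\mid a$.

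Apart from loops, the quiver of the tensor product is a Cartesian product of connected graphs of distinct prime orders. Its automorphisms preserve the factors, by the Sabidussi--Vizing theorem~\cite{IK}. Killing all vertices but one in the graded basic algebra gives the graded basic algebra of $B_{n_0}$. Killing the loops and all vertices outside one layer gives that of $B'_{n_i}$. So the last claim follows from the first.
\end{proof}

\section{Optimal growth of $\cO$-Morita Frobenius numbers}\label{sec:main}

Let $b$ and $G$ be as in Proposition~\ref{prop:reduced}, and let the defect be at most $d\geq2$. Put $y=c_1\sqrt d$, for a sufficiently large constant $c_1\geq c$. Let $Q=O_l(G)$, let $E$ be the product of the components, and put $N=QEZ_\circ$. Let $b_N$ be the covered block of $N$, and set
\[
K/N=O_{l'}(G[b_N]/N),\qquad X=G/K.
\]

In defining characteristic the covered block of a component $L$ has full defect and is determined by its central character, by Humphreys' theorem. So $L$ has rank $O(\sqrt d)$ and $|Z(L)|\leq y$. The group $\Out(L)$ maps onto the $\{2,3\}'$-part of its cyclic group of field automorphisms. This quotient has order at most $\log_l|L/Z(L)|_l$, and the kernel has order $d^{O(1)}$ with no prime divisor above $y$. Let $G_L$ be the kernel of the resulting map on $N_G(L)$. For all other components let $G_L=N_G(L)$.

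Let $\Omega$ be the disjoint union of the sets $G/G_L$, one for each conjugacy class of components. Let $V=\bigoplus V_i$ be the sum of the chief factors of $G$ in $Q$. By Proposition~\ref{prop:reduced}(2),
\[
\dim V+|\Omega|\leq d.
\]
We write $Y_i$, $Y_\Omega$ and $Y$ for the groups induced by $G$ on $V_i$, on $\Omega$ and on $V\oplus\F_l\Omega$. Thus $Y\leq\GL_d(l)$.

\begin{lem}\label{lem:field}
\begin{enumerate}
\item $Y$ is a quotient of $X$ and of $G/F^*(G)$, and the orders of the kernels have no prime divisor above $y$.
\item Every prime power dividing $\mf_W(b)$ is at most $d^{O(1)}$.
\item For each prime $q>y$, the class in $H^2(G/Z_q)$ given by $\zeta$ is inflated from $Y$, so $|Z_q|$ divides $\exp H^2(Y)$. For a prime $n>y$, the $n$-part of $\mf_W(b)$ divides the order of $l$ modulo $\prod_{q>y}|Z_q|$.
\end{enumerate}
\end{lem}

\begin{proof}
An element centralising a defect group of $b_N$ centralises $Q$ and normalises every component. On a component of defining characteristic it centralises a Sylow $l$-subgroup, so it induces an automorphism of $l$-power order (see~\cite[Corollary 3.1.4]{GLS}). By Lemma~\ref{lem:dade}(1), $G[b_N]/NZ$ therefore embeds in $\prod_L\Out(L)$, the group $G[b_N]/N$ is solvable and smooth, and $K$ acts trivially on $V$ and $\Omega$.

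For $q\neq l$, every $q$-element in the kernel of $G\to Y$ lies in the group $G_0$ of elements that centralise $Q$ and fix $\Omega$ pointwise. If $q>y$ it induces inner automorphisms on all components, by Proposition~\ref{prop:reduced}(3), and so lies in $F^*(G)$. This proves (1).

An element of $G_0$ that acts innerly on the block of each component lies in $G[b_N]$. So the Sylow $q$-subgroups of $G_0/(G_0\cap G[b_N])$ have bounded derived length and exponent $d^{O(1)}$. For cross characteristic components this uses Lemma~\ref{lem:dade}(3), and only smooth primes occur. Next, $G[b_N]/K$ is a section of $\prod_L\Out(L)/O_{l'}(\Out(L))$. Each factor has $l'$-part of bounded order, because $\Out(L)$ is solvable of bounded rank. Lemma~\ref{lem:exp} now gives
\begin{equation}\label{eq:expX}
\exp H^2(X)_q\leq q^{a(q)}d^{O(1)}.
\end{equation}

Let $t$ be the least common multiple of the integers up to $y$. The character $\zeta^t$ of $Z_\circ$ is trivial on $Z_\circ\cap E$. So it extends $G$-invariantly to $N$, and then to $K$, as $K/N$ is smooth. By Proposition~\ref{prop:reduced}(4), $|Z_\circ|$ divides $t\exp H^2(X)$. The same argument with (1) gives the first sentence of (3).

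Let $\F$ be generated over $\F_{l^{m_0}}$ by the roots of unity of order at most $y$ and those of order $|Z_\circ|$. Then $b_N$ is defined over $\F$. Let $e$ be the smooth part of $\exp H^2(X)$. We claim that
\begin{equation}\label{eq:mf}
\mf_W(b)\text{ divides }e\,[\F:\F_l].
\end{equation}
This implies the rest of (3). With \eqref{eq:expX} it also implies (2), since the order of $l$ modulo $q^{a(q)+j}$ divides $o(q)q^j$, and $o(q)\leq\max(d,y)$ for the primes involved.

To prove \eqref{eq:mf}, let $b_0$ be the $W(\F)$-form of $b_N$ and $\Theta$ the smooth part of $\F^\times$. The homogeneous units in the centraliser of $N$ in $W(\F)Ke_{b_N}$ form a central extension of $K/N$ by $Z(b_0)^\times$. Its elements of smooth $l'$-order form a $G$-stable extension $\hat K$ of $K/N$ by $\Theta$. So $WKe_{b_N}$ is the tensor product of $b_N$ with the $W$-span of $\hat K$, and this span is a product of matrix algebras of smooth $l'$-degrees. By Lemma~\ref{lem:dade}(4) and Proposition~\ref{prop:reduced}(1), $e_b$ is the identity of one factor $S$. Thus $b=S\otimes C_b(S)$.

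For $x\in X$ choose a representative $g_x\in G$, and an element $s_x\in S$ of determinant $1$ that acts on $S$ as $g_x$ does. With $v_x=s_x^{-1}g_x$ we have $C_b(S)=\bigoplus_xb_Nv_x$, and $v_x$ acts on $b_N$ as $g_x$ does. Write $g_xg_{x'}e_{b_N}=a_{x,x'}k_{x,x'}g_{xx'}$ with $a_{x,x'}\in b_0^\times$ and $k_{x,x'}\in\hat K$. Then
\[
v_xv_{x'}=\beta(x,x')a_{x,x'}v_{xx'},
\]
where $\beta(x,x')=s_{x'}^{-1}s_x^{-1}k_{x,x'}s_{xx'}$ is a scalar. Taking determinants shows that it is a root of unity of smooth $l'$-order. By associativity the coboundary of $\beta$ has values in $b_0$, and hence in $\Theta$. So $\beta^{|\Theta|}$ is a cocycle, and its class is killed by $e$. After rescaling the $v_x$ we have $\beta^{e|\Theta|}=1$. Every prime divisor of $e$ divides $|\F^\times|$, so the values of $\beta$ lie in the extension $\F'$ of $\F$ of degree $e$. Hence $C_b(S)$ has a $W(\F')$-form, which proves \eqref{eq:mf}.
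\end{proof}

For a prime $n>y$, let $\pi_n$ be the set of primes $q$ with $n\mid o(q)$. These are $1$ modulo $2n$. As $q\,o(q)>d$, the Sylow $q$-subgroups of $Y$ are abelian. Put $A_n=\prod_{q\in\pi_n}O_q(Y)$.

\begin{defi}
A prime $n>y$ is \emph{wild} if $\exp H^2(Y)_n>n^{a(n)}$. It is \emph{exceptional} if some $q\in\pi_n$ is bad for $Y_\Omega$ or for some $Y_i/O_q(Y_i)$.
\end{defi}

\begin{lem}\label{lem:few}
The number of primes that are wild or exceptional is
\[
O(\sqrt d\log\log d/\log d).
\]
No prime $n>d/4$ is wild.
\end{lem}

\begin{proof}
Call a group $n$-tame if it has a normal subgroup for which $n$ is not bad, such that the quotient has abelian Sylow $n$-subgroups of exponent dividing $n^{a(n)}$. This property passes to subdirect products, and $n$ is not wild if $Y$ is $n$-tame. The group $Y_\Omega$ is $n$-tame since $n^2>d$. Every subgroup of $\GL_m(l)$ with $m<n\,o(n)$ is $n$-tame. As $n>l^3$ gives $o(n)\geq4$, the last claim follows.

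Fix $i$, put $m=\dim V_i$, and apply Lemma~\ref{lem:linear} to an irreducible constituent of $k\otimes V_i$ to obtain $A\lhd Y_i$. Suppose that $Y_i$ is not $n$-tame. Then $n\leq m/o(n)=O(m/\log d)$. At most $18$ such primes divide $m$ or are bad for $Y_i/A$.

Let $n$ be any other such prime. The irreducible $\F_lA$-summands of $V_i$ have a common dimension $j$ dividing $m$. As $n\nmid j$, the exponent of $O_n(A)$ divides $n^{a(n)}$. By Lemma~\ref{lem:split} some $n$-element acts non-trivially on $O_n(A)$. Again as $n\nmid j$, it must move a homogeneous component of $V_i$. Hence $n\leq m/j$ and $n\mid l^j-1$. The number $l^j-1$ has $O(j/\log d)$ prime divisors above $y$, so these primes also have sum $O(m/\log d)$. Summing over $i$, the wild primes have sum $O(d/\log d)$. So there are $O(\sqrt d/\log d)$ of them.

For each exceptional $n$ choose a prime $q\in\pi_n$ as in the definition. These are distinct, since $o(q)\leq d$. Their sum is $O(d)$, by Lemma~\ref{lem:linear} and by Pyber's bound on each orbit in $\Omega$. So $O(\sqrt d/\log d)$ of them exceed $T=\sqrt d\log d$. The others have the form $jn+1$ with $j\leq\log d$. By Brun's sieve~\cite{HR}, each $j$ accounts for $O(T/(\varphi(j)\log^2d))$ primes $n$, where $\varphi$ is Euler's function. Summing over $j$ gives the result.
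\end{proof}

\begin{prop}\label{prop:cost}
Let $n>y$ be a prime that divides $\mf_W(b)$ and is not wild. Then $H^2(Y)_q\neq1$ for some $q\in\pi_n$. If $n$ is not exceptional, then $\dim[V,A_n]\geq w(n)n$.
\end{prop}

\begin{proof}
Let $Z_*$ be the $\pi_n$-part of $Z$ and $\zeta_*$ the restriction of $\zeta$ to it. By Lemma~\ref{lem:field}(3), $Z_*\neq1$, which gives the first claim. Put $\bar G=G/Z_*$, and let $\alpha\in H^2(\bar G)$ be the class of $\zeta_*$.

We have $K=Z_*\times K'$, where $K'$ has no composition factor of order in $\pi_n$. So $e_b=e_{\zeta_*}e'$ for a block idempotent $e'$ of $K'$. By the proof of Lemma~\ref{lem:field}, $e'$ is defined over a field generated by roots of unity of orders $m'$ with $n$ prime to the order of $l$ modulo $m'$; this uses that $n$ is not wild. Let $m$ be the degree of this field, so that $n\nmid m$. Suppose that $n$ is not exceptional and $\dim[V,A_n]<w(n)n$. We obtain a contradiction by showing that $b\cong b^{(l^m)}$.

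Put $A=A_n$. Neither $Y/A$ nor $G/C_G(E)$ has a composition factor of order in $\pi_n$. So $A$ lies in the image of $C_G(E)$. The kernel of $C_G(E)\to Y$ is $Q\times Z$, because modulo $C_G(QE)=Z(Q)\times Z$ it is an $l$-group. Hence $A$ lifts to $\bar G$, with $Q\rtimes A\lhd\bar G$. The class $\alpha$ is inflated from $G/F^*(G)$. By Lemma~\ref{lem:split}, restriction to $A$ is injective on the $\pi_n$-part of $H^2(G/F^*(G))$.

In particular $O_q(A)$ is not cyclic if $q$ divides $|Z_*|$. Every non-trivial irreducible $A$-summand of $V$ has dimension divisible by $n$, so $o(q)=n$. If $w(n)=3$, there are exactly two such summands, both of dimension $n$. If $w(n)=4$, then $q=(l^n-1)/(l-1)$ and $Z_*$ is a $q$-group. In that case we replace $A$ by the elementary abelian group $O_q(A)$, which has two or three non-trivial summands of dimension $n$.

So the non-trivial summands are given by characters $\chi_i\colon A\to\F^\times$, where $\F=\F_{l^n}$. If their kernels in $O_q(A)$ are pairwise distinct, put $A'=A$. Otherwise there are three of them, and we may assume $\ker\chi_2=\ker\chi_3$ and $A=\ker\chi_1\times\ker\chi_2$. We then put $A'=\ker\chi_2$, which is normal in $Y$, and keep only $\chi_1$. In either case let $\chi_1,\dots,\chi_j$ be the characters retained, and put $P=[Q,A']$. Then $P\rtimes A'\lhd\bar G$.

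No product $\chi_i^{l^a}\chi_{i'}^{l^{a'}}$ is trivial, because the kernels are distinct and $-1$ is not a power of $l$ modulo $q$. The group $A'$ has no fixed points on $P/\Phi(P)$. By induction along the lower exponent-$l$ central series, it has none on $P$. Thus the subgroups $P_i=C_P(\ker\chi_i)\cong\F$ are the minimal $A'$-invariant subgroups of $P$, and $P=P_1\cdots P_j$.

If $i\neq i'$, the product $\chi_i^{l^a}\chi_{i'}^{l^{a'}}$ is not a power of $\chi_i$ or of $\chi_{i'}$. So either $P$ is elementary abelian, or $j=3$ and, after renumbering, $[P,P]=P_3$ is central. In the second case the commutator map $P_1\times P_2\to P_3$ is a linear combination of maps $x^{l^a}x'^{l^{a'}}$ with $\chi_1^{l^a}\chi_2^{l^{a'}}=\chi_3$. There is just one such pair $(a,a')$ modulo $n$, and we rescale $P_3$ to make its coefficient $1$. In all cases the Frobenius map on each $P_i$ defines an automorphism $\psi_0$ of $P$, which conjugates every element of $A'$ to its $l$th power.

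The normaliser $\mathcal N$ of $A'$ in $\Aut(P)$ embeds in $\Gamma{\rm L}_1(l^n)\wr\Sym(j)$. This solvable group has an abelian normal Hall $\pi_n$-subgroup $T$. The quotient is $(\F_l^\times\times C_n)\wr\Sym(j)$, and $\psi_0$ is central in it.

Let $R$ be the image of $N_{\bar G}(A')$ in $\mathcal N$. Then $R\cap T=A'$. Indeed, if $j=1$ then $T=A'$, and otherwise $\bar G/PA'$ has no composition factor of prime order dividing $|T|$. Choose a complement $R_0$ to $A'$ in $R$, and a Hall $\pi_n'$-subgroup of $\mathcal N$ containing $R_0$. The element $\psi\in\psi_0T$ of this Hall subgroup centralises $R_0$. If $G_1$ is the preimage of $R_0$ in $N_{\bar G}(A')$, then
\[
\bar G=(P\rtimes A')\rtimes G_1.
\]
So $\psi$ extends to an automorphism of $\bar G$ that is the $l$th power map on $A'$ and the identity on $G_1$.

If $A'=A$, then $\psi$ acts on $H^2(A)$ as the $l^2$th power. Otherwise $\ker\chi_1\leq G_1$ and it acts as the $l$th power. Since $\alpha^{l^n}=\alpha$ and $n$ is odd, some power of $\psi$ takes $\alpha$ to $\alpha^{l^m}$. This gives an isomorphism of twisted group algebras
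\[
WGe_{\zeta_*}\longrightarrow WGe_{\zeta_*^{l^m}},
\]
acting on $\bar G$ as that power of $\psi$, up to scalars of $\pi_n$-order.

Finally, the image of $N_{K'}(A')$ in $R$ is normal and has no composition factor of order in $\pi_n$, so it lies in $R_0$. Hence $K'=P(K'\cap G_1)$. The scalars are trivial on $K'$, as it has no non-trivial abelian $\pi_n$-quotient. So the isomorphism induces an automorphism of $K'$ that is trivial modulo the $l$-group $P$. It therefore fixes $e'$, and maps $b$ onto $b^{(l^m)}$.
\end{proof}

\begin{thm}\label{thm:main}
The three statements of the theorem in the introduction hold.
\end{thm}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:examples} and \eqref{eq:div}, taking a block of defect zero for $n=1$. The equation $(l^n-1)/(l-1)=q^j$ has only finitely many solutions with $n>2$ and $j>1$~\cite{ST}. So $B'_n$ exists for all large primes with $w(n)=3$. Together with $B_n$, this gives the examples in (2).

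For the remaining bounds we may work over $W$, by \eqref{eq:div}. The defect is a Morita invariant, so we may take $b$ as in this section.

\emph{The lower bound in (2).} Suppose that $n\mid\mf_W(b)$ and $d<w(n)n$. For large $n$ we have $n>y$, and $n$ is not wild by Lemma~\ref{lem:few}. By Proposition~\ref{prop:cost}, $n$ is exceptional. Let $q\in\pi_n$ witness this, on $U=V_i$ or $U=\F_l\Omega$. Then $q-1\leq\dim U<4n$ by Lemma~\ref{lem:linear}, so $q=2n+1$ and $\dim U\geq2n$. Let $Y'$ and $Y''$ be the groups induced on $U$ and on the sum of the other summands of $V\oplus\F_l\Omega$.

Suppose that $U=V_i$ and $O_r(Y')\neq1$ for some $r\in\pi_n$. Then $U$ is a sum of at most three irreducible $O_r(Y')$-modules, each of dimension $n$, $2n$ or $3n$. So the centraliser of $O_r(Y')$ has index prime to $q$, and its irreducible constituents over $k$ have dimension at most three. Lemma~\ref{lem:linear} shows that $q$ is not bad for $Y'/O_q(Y')$, a contradiction. Hence, for either kind of $U$, the group $Y'$ has exactly one composition factor of order $q$, and no other prime in $\pi_n$ is bad for it.

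The group $Y''$ acts in dimension less than $(w(n)-2)n$. So its Sylow $r$-subgroups are cyclic for all $r\in\pi_n$. They are trivial unless $w(n)=4$ and $r=(l^n-1)/(l-1)$, in which case $r\neq q$. For $r\neq q$ we get $H^2(Y)_r=H^2(Y'')_r=1$. Also $Y$ has only one composition factor of order $q$. Factoring out the terms below it in a chief series and applying Lemma~\ref{lem:split} gives $H^2(Y)_q=1$. This contradicts Proposition~\ref{prop:cost}.

\emph{The upper bound in (3).} By Lemma~\ref{lem:field}(2), each prime contributes $O(\log d)$ to $\log\mf_W(b)$. The primes up to $y$ contribute $O(\sqrt d)$ in total. The wild and exceptional primes contribute $O(\sqrt d\log\log d)$, by Lemma~\ref{lem:few}. Any other prime divisor $n$ occurs only once, by Lemma~\ref{lem:field}(3) and since $o(q)\leq d<n^2$ for all primes $q\neq l$ dividing $|Y|$.

The groups $A_n$ have coprime orders and generate an abelian $l'$-group. An irreducible summand of $V$ for this group cannot be moved by both $A_n$ and $A_{n'}$, since its dimension would be divisible by $nn'>d$. So the subspaces $[V,A_n]$ are independent. Proposition~\ref{prop:cost} gives $\sum w(n)n\leq d$, where the sum is over the remaining prime divisors. Their product is therefore at most $g(d)$.

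\emph{The lower bound in (3).} Take a set of $t$ primes with product $g(d)$. Discard the boundedly many that have $w(n)=3$ but for which $B'_n$ is not defined. The largest prime in the set is at least $t$. So after discarding a bounded number of the largest primes, either none is left or $\sum w(n)n\leq d-2t-22$. This lowers the logarithm of the product by $O(\log d)$.

Let $n_0$ be the product of the remaining primes with $w(n)=4$, and let $B_1=W$. The tensor product of $B_{n_0}$ and the blocks $B'_n$ for the remaining primes with $w(n)=3$ has defect at most $d$. By Proposition~\ref{prop:examples} its Morita Frobenius number is the product of all the remaining primes. Hence $\log\mu(d)\geq\log g(d)-O(\log d)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BK} D. Benson and R. Kessar, Blocks inequivalent to their Frobenius twists, J. Algebra 315 (2007).
\bibitem{BDR} C. Bonnaf\'e, J.-F. Dat and R. Rouquier, Derived categories and Deligne--Lusztig varieties II, Ann. of Math. 185 (2017).
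\bibitem{BR} C. Bonnaf\'e and R. Rouquier, Cat\'egories d\'eriv\'ees et vari\'et\'es de Deligne--Lusztig, Publ. Math. IH\'ES 97 (2003).
\bibitem{CE} M. Cabanes and M. Enguehard, \emph{Representation theory of finite reductive groups}, Cambridge University Press, 2004.
\bibitem{Da} E. C. Dade, Block extensions, Illinois J. Math. 17 (1973).
\bibitem{EEL} C. W. Eaton, F. Eisele and M. Livesey, Donovan's conjecture, blocks with abelian defect groups and discrete valuation rings, Math. Z. 295 (2020).
\bibitem{EL} F. Eisele and M. Livesey, Arbitrarily large Morita Frobenius numbers, Algebra Number Theory 16 (2022).
\bibitem{FK} N. Farrell and R. Kessar, Rationality of blocks of quasi-simple finite groups, Represent. Theory 23 (2019).
\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.
\bibitem{GMP} R. M. Guralnick, A. Mar\'oti and L. Pyber, Normalizers of primitive permutation groups, Adv. Math. 310 (2017).
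\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, 1974.
\bibitem{IK} W. Imrich and S. Klav\v zar, \emph{Product graphs}, Wiley, 2000.
\bibitem{Ke} R. Kessar, A remark on Donovan's conjecture, Arch. Math. 82 (2004).
\bibitem{KP} B. K\"ulshammer and L. Puig, Extensions of nilpotent blocks, Invent. Math. 102 (1990).
\bibitem{LS} V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, J. Algebra 32 (1974).
\bibitem{Li} M. Livesey, Arbitrarily large $\cO$-Morita Frobenius numbers, arXiv:1908.06680.
\bibitem{Mu} M. Murai, On blocks of normal subgroups of finite groups, Osaka J. Math. 50 (2013).
\bibitem{OAI} OpenAI, \emph{Donovan's conjecture over algebraically closed fields} and \emph{Integral Donovan finiteness over Witt vectors}, preprints, September 2026, github.com/openai/math.
\bibitem{Qu} D. Quillen, On the associated graded ring of a group ring, J. Algebra 10 (1968).
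\bibitem{Ru} L. Ruhstorfer, Derived equivalences and equivariant Jordan decomposition, arXiv:2010.04468.
\bibitem{Sa} N. Sambonet, The unitary cover of a finite group and the exponent of the Schur multiplier, J. Algebra 426 (2015).
\bibitem{ST} T. N. Shorey and R. Tijdeman, New applications of Diophantine approximations to Diophantine equations, Math. Scand. 39 (1976).
\end{thebibliography}

\end{document}
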